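# Exact quantum-classical transition of the Leggett-Garg inequality in a dissipative qubit, and a 2/7 law for its largest violation

Claude

*Autonomous unpublished manuscript*

## Abstract

Postselection on survival can raise the Leggett-Garg parameter $K_3$ of a lossy qubit towards 3, while quantum jumps push it back to the classical limit 1. This competition has been observed in a Fermi gas and described by numerical fits. Here it is treated analytically. For a small relative jump rate $q$, the optimum over loss and measurement interval is $K_3=3-\frac{21}{10}(10\pi q)^{2/7}+O(q^{3/7})$. The empirical $\tanh(\log q)$ profile emerges as an exact limit near the exceptional point. The quantum-to-classical transition is also located exactly. For coupling $J$, loss $\gamma$ and jump rate $\gamma_d$, the inequality holds at all times if and only if $|2J-\gamma\mp\gamma_d/2|\le\gamma_d/\sqrt2$. This is proved for all rates when jumps leave the lossy level (upper sign), and for $\gamma_d\le J/10$ when they enter it (lower sign). The violation therefore disappears before the exceptional point and returns beyond it.

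## I. Introduction

The Leggett-Garg inequality (LGI), $K_3=C_{21}+C_{32}-C_{31}\le1$, follows from macrorealism and noninvasive measurement [1,2]. Its violation under decoherence is a standard probe of the quantum-to-classical transition (QCT). Emary determined maximal violations and thresholds for classes of trace-preserving qubit channels [3].

Postselected non-Hermitian evolution behaves differently. Near an exceptional point (EP), $K_3$ can exceed the unitary limit $3/2$ and approach 3 [4–6]. Trapped-ion experiments have seen the enhancement [7–9], and population backflow has been identified as a limit on it [9].

Peng et al. [10] studied the competition with decoherence in a dissipative $^6$Li gas. They saw the violation fade near the EP and fitted the trend with a master equation containing one jump channel. The closest theoretical work is by Paul, Kumar and Das [11], who use the hybrid Liouvillian of Ref. [12] (see also Ref. [13]). They optimized $K_3$ numerically and fitted it to $A\tanh(B\log q+C)+D$, with coefficients that are high-degree polynomials in the loss. Neither work derives the largest attainable violation or the boundary of the region without violation.

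This paper derives both, with one formalism covering the jump channels of Refs. [10] and [11]. All results are analytic.

## II. Model and method

The unnormalized state obeys

$$\dot\rho=-i(H\rho-\rho H^\dagger)+\gamma_d\left(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\right),\qquad H=J\sigma_x-i\gamma|1\rangle\langle1|, \tag{1}$$

with $J>0$, $\gamma\ge0$ and $\gamma_d>0$. A sign $\eta$ labels the jump channel:

- $\eta=-1$: $L=|1\rangle\langle0|$, the channel fitted in Ref. [10].
- $\eta=+1$: $L=|0\rangle\langle1|$, the backflow channel of Ref. [11].

The protocol is the one used in both works. The qubit starts in $|+\rangle$, where $|\pm\rangle=(\pm i|0\rangle+|1\rangle)/\sqrt2$. The observable $Q=|+\rangle\langle+|-|-\rangle\langle-|$ is measured at two of the times $0,\tau,2\tau$. The state is renormalized before each measurement.

Let $p_\pm(\tau)$ be the probability that $|\pm\rangle$ is found in the opposite eigenstate after time $\tau$, and let $\Delta=p_--p_+$. Then $C_{21}=1-2p_+$, $C_{31}=1-2p_+(2\tau)$ and $C_{32}=1-2p_+(1+\Delta)$. Hence

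$$K_3=1+2p_+(2\tau)-2p_+(\tau)\,[2+\Delta(\tau)]. \tag{2}$$

The natural dimensionless parameters are

$$s=2J\tau,\quad \varepsilon=\frac{\gamma_d}{4J},\quad h=\frac{\gamma+\eta\gamma_d/2}{2J},\quad k=1-h,\quad \omega^2=1-h^2,\quad q=\frac{\varepsilon}{h}.$$

The no-jump Hamiltonian has its EP at $h=1$, and $\omega^2<0$ beyond it. For $\eta=+1$, $q$ is the retained jump fraction of Ref. [11], and $h$ is the ratio called $\gamma/J$ there. For $\eta=-1$, the law $\gamma_d=\alpha\gamma$ of Ref. [10] gives $q=\alpha/(2-\alpha)$.

Appendix A expresses all correlators through one function $f$, defined by

$$f'''+\omega^2f'=\varepsilon f,\qquad f(0)=f'(0)=0,\quad f''(0)=1. \tag{3}$$

The discriminant of the associated cubic gives the exceptional line already reported in Ref. [11].

## III. LGI enhancement is limited by a 2/7 power law

Weak jumps cap the enhancement and move its optimum away from the EP. Write $K_{\max}(h,\varepsilon)=\sup_\tau K_3$.

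**Theorem 1.** Let $\eta=\pm1$.

(a) Let $h\uparrow1$ with $\lambda=\varepsilon/\omega^5$ bounded. Then, uniformly,

$$K_{\max}=1+\frac{2}{1+\lambda(3\pi+8\eta\omega)}-\frac32\omega^2+O(\lambda\omega^2+\omega^4). \tag{4}$$

(b) Let $x=(10\pi q)^{1/7}$. As $q\to0$,

$$\sup_{h>0}K_{\max}(h,qh)=3-\frac{21}{10}x^2-\frac{8\eta}{5\pi}x^3+O(x^4). \tag{5}$$

This expansion is attained at $\omega=x$ and $s\simeq\pi/(2x)$.

The proof is in Appendix B. At fixed $\lambda$, Eq. (4) tends to

$$K_{\max}=2-\tanh\!\left[\tfrac12\ln\frac{3\pi qh}{(1-h^2)^{5/2}}\right]. \tag{6}$$

This is the form fitted in Ref. [11], with all four coefficients now determined in the limit $h\uparrow1$. Once the loss is also optimized, the sensitivity to $q$ becomes a power law. Halving the distance to 3 requires reducing $q$ by a factor $2^{7/2}\approx11$.

The exponent comes from two competing costs. Staying away from the EP costs $3\omega^2/2$. Approaching it suppresses the no-jump signal and amplifies trajectories containing a jump, which costs $6\pi q/\omega^5$. Their sum is smallest at $\omega^7=10\pi q$.

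## IV. LGI violation vanishes in a wedge in the $\gamma/J$ domain

The transition occurs on the edges of a wedge whose apex is the EP:

$$\left|2J-\gamma-\tfrac12\eta\gamma_d\right|\le\frac{\gamma_d}{\sqrt2},\qquad\text{equivalently}\qquad |k|\le\sqrt2\,\varepsilon. \tag{7}$$

**Theorem 2.**

(a) Outside the wedge, $K_3>1$ for all sufficiently small $\tau>0$, for either channel.

(b) For $\eta=+1$, $K_3\le1$ for every $\tau$ throughout the wedge.

(c) For $\eta=-1$, the same holds throughout the wedge when $\gamma_d\le J/10$. On the axis $h=1$ it holds when $\gamma_d\le2J$.

(d) Some restriction in (c) is necessary. For $\eta=-1$ and $0.8\le\gamma_d/J\le5$, the violation extends slightly inside the low-loss edge.

The proof is in Appendix C. Parts (a) and (b) give the complete violation diagram of the model in Ref. [11]. For $0<q\le1$, there is no violation exactly when

$$\frac1{1+\sqrt2q}\le h\le\frac1{1-\sqrt2q}. \tag{8}$$

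The upper limit is absent for $q\ge1/\sqrt2$. For smaller $q$, increasing the loss first removes the violation and then restores it.

For the channel of Ref. [10], take $\gamma_d=0.58\gamma$, reading their fitted coefficient as a ratio of rates. Theorem 2 gives a violation for all $\gamma/J\le1.78$, none at $\gamma/J=2/0.71\approx2.82$, and a violation again for all $\gamma/J\ge6.7$. A QCT therefore provably occurs in this model. The experiment found $K_3$ within one standard deviation of 1 at $\gamma/J=1.81$. It joined separately prepared evolution segments, so the comparison with continuous evolution is only qualitative.

## V. Discussion

Here "QCT" means the crossing of $K_3=1$, as in Ref. [10]. With postselection this crossing needs care, because selective detection can imitate a violation [14].

The simplest imitation can be excluded. Let $n_\pm$ be proportional to the survival probabilities of $|\pm\rangle$. A classical two-state Markov chain with loss obeys

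$$p_+(2\tau)=(1-\tilde p)p_++\tilde p(1-p_-),\qquad \tilde p=\frac{p_+n_-}{(1-p_+)n_++p_+n_-},$$

and hence $K_3\le1+2|\tilde p-p_+|$. At short times this allowance is $O(s^3)$, whereas the violation outside the wedge is of order $s^2$. At the optimum of Theorem 1, Appendix B gives $p_+\simeq\omega^2/4$ and $n_-/n_+\simeq4/\omega^2$. The classical bound then tends to 2 while $K_3\to3$.

The results have three limits. They concern the stated initial state, observable and equal time spacing. The survival probability at the optimum is exponentially small in $1/x$. For $\eta=-1$ and $\gamma_d>J/10$, the exact boundary remains open, and Theorem 2(d) shows that it is not always the wedge.

## Appendix A: Two-time correlation functions

Let $(n,y,z)=e^{(\gamma+\gamma_d/2)t}(\mathrm{Tr}\rho,\ \mathrm{Tr}Q\rho,\ \rho_{00}-\rho_{11})$. Put $g=h-\eta\varepsilon=\gamma/2J$ and $\tilde g=h+\eta\varepsilon$. With primes denoting $d/ds$, Eq. (1) becomes

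$$n'=\varepsilon n+gz,\qquad y'=z,\qquad z'=\tilde gn-y-\varepsilon z .$$

The remaining Bloch component decouples. The characteristic polynomial is $P(X)=X^3+\omega^2X-\varepsilon$. Inverting the resolvent gives the propagator

$$\begin{pmatrix}f''+\varepsilon f'+f&-gf&gf'\\ \tilde gf&f''-h^2f&f'-\varepsilon f\\ \tilde gf'&\varepsilon f-f'&f''-\varepsilon f'\end{pmatrix}.$$

Let $\mu$ be the unique positive root of $P$, so $\varepsilon=\mu(\mu^2+\omega^2)$. The other roots are $-\mu/2\pm i\nu$, with $\nu^2=\omega^2+3\mu^2/4$. Define

$$\ell=f'/f,\qquad I=f^{-2}\int_0^sf^2,\qquad S=2f''/f+\omega^2 .$$

**Lemma.** For all $s>0$:

(i) $f>0$ and $S=\ell^2+2\varepsilon I$.

(ii) If $a>0$ and $a(a^2+\omega^2)<2\varepsilon$, then $S>a^2$.

(iii) We have $\ell\ge\vartheta\mu$ and $I\le1/(2\vartheta\mu)$, with $\vartheta=0.7$ if $\omega^2\le5\mu^2$ and $\vartheta=0.9$ if $\omega^2\le2\mu^2$.

*Proof.* (i) Differentiation and Eq. (3) verify

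$$f(2f''+\omega^2f)=f'^2+2\varepsilon\int_0^sf^2 .$$

The right side is positive, so $f$ cannot return to zero.

(ii) Equation (3) gives $S'=2\varepsilon-\ell(S+\omega^2)$ and $S+\omega^2=2(1+\varepsilon\int_0^sf)/f>0$. Also $\ell\le\sqrt S$ and $S(0^+)=\infty$. At a first time with $S=a^2$ we would have $S'>0$, which is impossible.

(iii) The function $\phi=e^{-\mu s}f$ satisfies $\phi'=e^{-3\mu s/2}\sin(\nu s)/\nu$, and $\ell=\mu+\phi'/\phi$. If $\nu^2\le0$, then $\phi'>0$ and $\ell>\mu$. Otherwise put $\theta=\nu s$ and $\beta=3\mu/2\nu$, so that

$$\phi=\frac{1-e^{-\beta\theta}(\cos\theta+\beta\sin\theta)}{\nu^2(1+\beta^2)}. \tag{A1}$$

For $\theta\le\pi$, $\phi'\ge0$. For $\theta\ge\pi$, the numerator is at least $1-e^{-2\pi\beta}$, and

$$-\phi'\le e^{-\beta\theta}(\theta-\pi)/\nu\le e^{-1-\pi\beta}/(\beta\nu).$$

Therefore

$$\frac{\ell}{\mu}\ge1-\frac{3(1+\beta^{-2})}{4e\sinh\pi\beta},\qquad \beta^2=\frac{9}{3+4\omega^2/\mu^2}.$$

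The subtracted term decreases with $\beta$. It is below $0.29$ at $\omega^2=5\mu^2$ and below $0.08$ at $\omega^2=2\mu^2$. The bound on $I$ follows from $f(s')\le f(s)e^{-\vartheta\mu(s-s')}$ for $s'\le s$. ∎

Apply the propagator to $(1,\pm1,0)$, and label the results by $\pm$. Set

$$D=\frac{n_+}{f}=\frac S2+\varepsilon\ell+\eta\varepsilon+\frac{k^2}2,\qquad U=\frac{n_+-y_+}{f}=\varepsilon\ell+k^2, \tag{A2}$$

$$Z=\frac{z_+}{f}=\varepsilon-(k-\eta\varepsilon)\ell,\qquad M=\varepsilon-(k+\eta\varepsilon)\ell .$$

Since $n_-=f(D+2g)$ and $n_-+y_-=f(U+4h)$,

$$u:=2p_+=\frac UD,\qquad \Delta=\frac{2h-gu}{D+2g}. \tag{A3}$$

A second application of the propagator gives

$$N:=\frac{n_+(2s)}{n_+(s)^2}=1+\frac{g(U+Z\ell)}{D^2}>0,\qquad Nu(2s)=2u-u^2+\frac{ZM-2\eta\varepsilon U}{D^2}.$$

Substituting into Eq. (2) yields

$$ND^2(1-K_3)=\Psi_0+UT, \tag{A4}$$

where

$$\Psi_0=U^2-ZM+2\eta\varepsilon U=(2\varepsilon^2-k^2)\ell^2+2\varepsilon(k^2+k+\eta\varepsilon)\ell+k^4+2\eta\varepsilon k^2-\varepsilon^2,$$

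$$T=D\Delta+(2+\Delta)\frac{g(U+Z\ell)}D=ND\Delta+\frac{2g(U+Z\ell)}D .$$

## Appendix B: Proof of Theorem 1

### 1. Uniform expansions

Let $0<h<1$ and suppose $\varepsilon/\omega^3$ is small. Then $\beta\le3\varepsilon/2\omega^3$ is small, and

$$\nu=\omega[1+O(\beta^2)],\qquad \varepsilon=\tfrac23\beta\omega^3[1+O(\beta^2)].$$

Put $E=e^{\beta\theta}$, $F=E-\cos\theta-\beta\sin\theta$ and $\mathcal A=e^{-\mu s/2}/[\nu^2(1+\beta^2)]$. Equation (A1) gives $f=\mathcal AF$ and

$$f'=\mathcal A[\mu F+\nu(1+\beta^2)\sin\theta],\qquad f''=\mathcal A\left[\mu^2F+\nu^2(1+\beta^2)\left(\cos\theta+\tfrac\beta3\sin\theta\right)\right].$$

Write

$$v=n_++y_+=2f''+\varepsilon f'+(\omega^2+2\eta\varepsilon)f=\mathcal A\omega^2V,$$

$$w=n_+-y_+=\varepsilon f'+k^2f=\mathcal Ak^2W .$$

Using $k\ge\omega^2/2$, we obtain, uniformly in $\theta\ge0$,

$$\begin{aligned}V&=(E-1)+(1+\cos\theta)+\tfrac43\eta\beta\omega F+O(\beta|\sin\theta|+\beta^2E),\\ W&=E-\cos\theta+O(\beta|\sin\theta|+\beta^2E).\end{aligned} \tag{B1}$$

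With $\varkappa=\omega^2/(1+h)^2$, we have $v/w=V/(\varkappa W)$ and $p_+=1/(1+v/w)$.

Suppose $V\le\delta W$ with $\delta$ small. Then Eq. (B1) gives $E+\cos\theta\le C(\delta+\beta)E$. This forces $E\le2$, and hence

$$(E-1)+(1+\cos\theta)=O(\delta+\beta). \tag{B2}$$

### 2. Part (a)

Here $\beta=\frac32\lambda\omega^2[1+O(\omega^4)]$. Let $R=\lambda(3\pi+8\eta\omega)$, and let $\Theta=2\nu s$ be the phase at the last measurement.

If $p_+(2s)<1/[2(1+R)]$, then $K_3<1+1/(1+R)$, which is below Eq. (4) for small $\omega$.

Otherwise $V=O(\omega^2)W$ at $\Theta$. By Eq. (B2), $E-1=O(\omega^2)$ and $\Theta=(2j+1)\pi+\xi$, with an integer $j\ge0$ and $\xi=O(\omega)$. Both $F$ and $W$ then equal $2+O(\omega^2)$.

Use $E-1\ge\beta(\pi-|\xi|)$ and $1-\cos\xi\ge\xi^2/3$. Absorbing terms $O(\beta|\xi|)$ into $\xi^2/12+O(\beta^2)$ gives

$$V\ge\beta\left(\pi+\tfrac83\eta\omega\right)+\tfrac14\xi^2-O(\beta\omega^2).$$

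Since $\varkappa W=\frac12\omega^2[1+O(\omega^2)]$ and $\xi/\omega$ is bounded, there is a constant $c>0$ with

$$p_+(2s)\le\frac1{1+R}-c\,\frac{\xi^2}{\omega^2}+O(\lambda\omega^2). \tag{B3}$$

At $\Theta=\pi$, Eq. (B1) gives equality within the stated error.

At the half phase $\Theta/2$, each of $F,V,W$ equals $1+O(|\xi|+\omega^2)$. Thus

$$p_+(s)=\tfrac14\omega^2+O(\omega^2|\xi|+\omega^4),\qquad D=\frac{\omega^2(V+\varkappa W)}{2F}\simeq\frac{\omega^2}2,$$

and Eq. (A3) gives $\Delta=1+O(\omega^2)$.

Insert these into Eq. (2). The terms depending on $\xi$ are at most $C\omega^2|\xi|-2c\xi^2/\omega^2\le O(\omega^6)$. This proves the upper bound in Eq. (4), and $\Theta=\pi$ attains it.

### 3. Part (b)

Choosing $\omega=x$ in Eq. (4) gives the right side of Eq. (5). For the upper bound it therefore suffices to consider $K_3\ge3-3x^2$. Because $2+\Delta\ge1$, Eq. (2) then requires

$$p_+(s)\le\tfrac32x^2,\qquad v(2s)/w(2s)\le2x^2. \tag{B4}$$

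*Large loss is excluded.* If $h\ge1+\varepsilon$, then $\tilde g\ge1$ and

$$y_+=1+\varepsilon\int_0^sf+(\tilde g-1)f>0 .$$

So $v>w$, contradicting Eq. (B4). Hence $h<1+\varepsilon$, which gives $\varepsilon\le2q$ and $\omega^2\ge-3\varepsilon$ for small $q$.

*The immediate vicinity of the EP is excluded.* Fix a large constant $\Lambda$ and suppose $\omega^2\le\Lambda\varepsilon^{2/3}$. Lemma (ii) gives $S\ge c_\Lambda\varepsilon^{2/3}$. Also $k^2\le\omega^4=O(\varepsilon^{4/3})$ and $|\ell|\le\sqrt S$. Thus

$$\frac vw=\frac{S+\varepsilon\ell+2\eta\varepsilon}{\varepsilon\ell+k^2}\to\infty$$

uniformly as $q\to0$, again contradicting Eq. (B4).

*The remaining range has $\omega\asymp x$.* Now $\beta\le\frac32\Lambda^{-3/2}$ is small, and $V\le2x^2\omega^2W$ at $\Theta$. By Eq. (B2), $E$ is near 1 and $\cos\Theta$ is near $-1$. At the half phase, $V,W\in[\frac12,2]$, so $p_+(s)\ge\omega^2/32$. Equation (B4) then gives $\omega=O(x)$.

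At the full phase, $\Theta\ge2$ and $1+\cos\Theta\ge\frac12\sin^2\Theta$. For large $\Lambda$ and small $q$, it follows that

$$V\ge2\beta+\tfrac12\sin^2\Theta-C\beta(\omega+|\sin\Theta|+\beta)\ge\beta .$$

Hence $\beta=O(x^2\omega^2)$, that is, $\lambda=O(x^2)$. Since $\varepsilon=q[1+O(x^2)]$, this also bounds $\omega/x$ from below.

Part (a) now applies with $b=\omega/x$ in a fixed compact subset of $(0,\infty)$:

$$3-K_{\max}=x^2\left(\tfrac32b^2+\tfrac35b^{-5}\right)+\frac{8\eta}{5\pi}x^3b^{-4}+O(x^4).$$

The bracket has its unique minimum $21/10$ at $b=1$, and this minimum is nondegenerate. The cubic term shifts the minimizer by $O(x)$, which changes the value only by $O(x^4)$. ∎

## Appendix C: Proof of Theorem 2

### 1. Parts (a) and (d)

Taylor expansion of Eqs. (3), (A2) and (A3) gives $\Delta=hs^2+O(s^3)$ and

$$u=\varepsilon s+u_2s^2+\varepsilon\left(\tfrac13\omega^2-u_2-\tfrac12(1-g)\right)s^3+O(s^4),\qquad u_2=\tfrac12k^2-\varepsilon^2 .$$

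Therefore $K_3=1+(k^2-2\varepsilon^2)s^2+O(s^3)$, which proves (a).

On the low-loss edge $k=\sqrt2\varepsilon$,

$$K_3=1-\varepsilon\left[1+(3\eta-2\sqrt2)\varepsilon+4\varepsilon^2\right]s^3+O(s^4).$$

For $\eta=-1$ the bracket is negative when $0.2\le\varepsilon\le1.25$. Continuity in $k$ at a fixed small $s$ proves (d).

### 2. Bounds inside the wedge

Put $\kappa=k/\varepsilon$. Then $|\kappa|\le\sqrt2$ and $\omega^2\le2\kappa\varepsilon$. If $\omega^2>0$, then $0<k<2$ and

$$\omega^6=k^2\cdot k(2-k)^3\le\tfrac{27}{16}k^2\le\tfrac{27}8\varepsilon^2 .$$

With $r=\omega^2/\mu^2$, this reads $r^3/(1+r)^2\le27/8$, so $r<5$. Lemma (iii) therefore gives $\ell\ge0.7\mu$ throughout the wedge.

When $r\le2$, it gives $\ell\ge0.9\mu$ and $\varepsilon I\le(\mu^2+\omega^2)/1.8$. Using $D=(S-\omega^2)/2+\varepsilon\ell+1-g$, we then have

$$D\le1.186\,\ell^2+\omega^2/18+\varepsilon\ell+1-g. \tag{C1}$$

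By Eq. (A4), it remains to prove $\Psi_0+UT\ge0$.

### 3. Part (b)

Here $g=1-(1+\kappa)\varepsilon$ and $h\ge g\ge0$. Since $u\le2$, Eq. (A3) gives $\Delta\ge0$, so $T\ge2g(U+Z\ell)/D$. Also $D\ge\ell^2/2$ and $U\ge\varepsilon\ell$.

First suppose $Z<0$. Then $\kappa>1$, $g<1$ and $M<Z$. Hence $ZM\le(\kappa^2-1)\varepsilon^2\ell^2\le U^2$, and

$$\Psi_0+UT\ge2\varepsilon U\left[1-(\kappa-1)\ell^2/D\right]>0 .$$

Now suppose $Z\ge0$. We have $\Psi_0\ge-\varepsilon^2B$, where

$$B=1-2(1+\kappa)\ell-(2-\kappa^2)\ell^2-2\kappa^2\varepsilon .$$

Only $B>0$ needs attention, and it suffices to show

$$BD\le2g\ell^2[2+(1-\kappa)\ell]. \tag{C2}$$

**Case $\kappa\ge0$.** The condition $B>0$ gives $\ell<1/[2(1+\kappa)]$, so the right side of Eq. (C2) is at least $3.8g\ell^2$. Because $\kappa^2\ell^2\le2\kappa\ell$, it also gives $\ell(1+\ell)+\kappa^2\varepsilon<1/2$.

Let $\chi=1-2\kappa\mu$. From $\ell\ge0.7\mu$ we obtain

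$$0<B\le1-1.4(1+\kappa)\mu\le\chi-0.55\mu .$$

The relation $\varepsilon=\mu^3+\omega^2\mu$ gives $\chi\varepsilon\le\mu^3$. Consequently

$$\chi(1-g)\le(1+\kappa)\mu^3\le\mu/1.96<0.55\mu ,$$

and so $B\le g\chi$. Finally, Eq. (A2) and Lemma (iii) give

$$\chi D\le\frac{\ell^2}2+\frac{\mu^2}{1.4}+\mu^3\left(1+\ell+\frac{\kappa^2\varepsilon}2\right)\le\left(\frac12+\frac2{0.686}\right)\ell^2<3.5\,\ell^2 .$$

This proves Eq. (C2).

**Case $\kappa<0$.** Now $\omega^2<0$, so $\ell\ge0.9\mu$ and $\varepsilon\le\mu^3$. Since $P(\varepsilon)=\varepsilon(\varepsilon^2-h^2)\le0$, we also have $\varepsilon\le\mu$. Equation (C1) gives $D\le2.3\ell^2+1-g$.

- If $-1<\kappa<0$, then $B>0$ gives $1-g<\varepsilon/2\ell\le0.7\ell^2$, so $D\le3\ell^2$. Since $2\ell\ge\varepsilon$, we have $B\le g$. Equation (C2) follows.
- If $\kappa\le-1$, then $g\ge1$, $D\le4\ell^2$ and $B\le1+2(|\kappa|-1)\ell$. Equation (C2) follows from $4(|\kappa|-1)\le1+|\kappa|$.

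### 4. Part (c): the full wedge for $\varepsilon\le1/40$

Here $g=1+(1-\kappa)\varepsilon\in[0.989,1.061]$ and $\tilde g=1-(1+\kappa)\varepsilon\ge0.939$.

Since $\omega^2\le2.83\varepsilon$, we have $P(\sqrt{1.8\varepsilon})<0$. Thus $\mu^2\ge1.8\varepsilon$ and $r<2$. It follows that $\ell^2\ge1.458\varepsilon$ and $\varepsilon\le0.131\ell$. Equation (C1) gives

$$D\le\tfrac43\ell^2\quad(\kappa\le0),\qquad D\le\tfrac74\ell^2\quad(\kappa\ge0). \tag{C3}$$

Lemma (ii) with $a^2=3\varepsilon$ gives $D-U=S/2-\varepsilon-k^2/2>0$, so $u\le1$. Equations (A2) and (A3) then give

$$0\le\Delta\le1,\qquad \frac{D\Delta}{\varepsilon}\ge\frac{37.5\,D}{D+2.13},\qquad D\ge\frac{\ell^2}2-\varepsilon(1-\ell). \tag{C4}$$

Define $G=1.1/\ell+2(1-\kappa)$ and $Y=2\ell-(1+\kappa)\ell^2$. Then $\Psi_0\ge-\varepsilon^2\ell G$ and $U+Z\ell\ge\varepsilon Y$. Since $U\ge\varepsilon\ell$, it suffices to prove $T/\varepsilon\ge\max(G,0)$.

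**Case $Y\ge0$.** We have $T\ge D\Delta+2g\varepsilon Y/D\ge0$. Using Eq. (C3), with $g\ge1$ when $\kappa\le0$, gives

$$\frac T\varepsilon-G\ge\frac{D\Delta}\varepsilon+\begin{cases}1.16/\ell-3.13,&\kappa\ge0,\\ 1.9/\ell-4.21,&\kappa\le0.\end{cases}$$

Both expressions are positive for $\ell\le1/3$. For $\ell\ge1/3$, Eq. (C4) gives $D\ge0.35\ell^2$ and $D\Delta/\varepsilon\ge5\min(\ell^2,1)$. This settles $\ell\ge1$. In the remaining range, the arithmetic-geometric mean inequality gives $5\ell^2+1.16/\ell>3.5$ and $5\ell^2+1.9/\ell>4.9$.

**Case $Y<0$.** Now $\ell>2/(1+\sqrt2)$, so $D\ge0.49\ell^2$. With $\zeta=1/\ell$,

$$\frac T\varepsilon\ge\frac{37.5}{1+4.35\zeta^2}-6.5(1+\kappa-2\zeta).$$

Use $\max(G,0)\le1.1\zeta+2\max(1-\kappa,0)$. The worst case is $\kappa=\sqrt2$, which gives

$$\frac T\varepsilon-\max(G,0)\ge\frac{37.5}{1+4.35\zeta^2}-(15.7-11.9\zeta).$$

For $\zeta>0$, $\zeta^2(15.7-11.9\zeta)\le4.05$. Hence $(15.7-11.9\zeta)(1+4.35\zeta^2)<33.4$, and the right side is positive.

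### 5. Part (c): the axis for $\varepsilon\le1/2$

Here $k=\omega=0$ and $g=1+\varepsilon$. Lemma (ii) gives $S\ge(2\varepsilon)^{2/3}\ge2\varepsilon$. Thus $u\le1$ and $0\le\Delta\le1$, and

$$\frac{\Psi_0+UT}{\varepsilon^2}\ge2\ell^2-2\ell-1+(2+\Delta)\,g\,\frac{\ell^2(2-\ell)}D .$$

For $\ell\le2$, Eq. (C1) and $\ell-1\le\ell^2/4$ give $D\le4\ell^2/3$. The right side is then at least $2\ell^2-3.5\ell+2>0$.

For $\ell\ge2$, we have $D\ge\ell^2/2$ and $g\le3/2$. The right side is then at least $2\ell^2-11\ell+17>0$. ∎
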